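\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem,fullpage,tikz,hyperref}

\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Sk}{Sk}
\DeclareMathOperator{\supp}{supp}
\newcommand{\DHR}{\mathsf{DHR}}
\newcommand{\Mod}{\mathsf{Mod}}
\newcommand{\Def}{\mathsf{Def}}
\newcommand{\Cat}{\mathsf{Cat}}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\cB}{\mathcal B}\newcommand{\cC}{\mathcal C}\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}\newcommand{\cL}{\mathcal L}\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\fA}{\mathfrak A}\newcommand{\fB}{\mathfrak B}\newcommand{\fC}{\mathfrak C}
\newcommand{\fD}{\mathfrak D}
\newcommand{\bbC}{\mathbb C}\newcommand{\bbR}{\mathbb R}\newcommand{\bbZ}{\mathbb Z}

\numberwithin{equation}{section}
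\theoremstyle{plain}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{thmalpha}{Theorem}
\renewcommand{\thethmalpha}{\Alph{thmalpha}}
\theoremstyle{definition}
\newtheorem{defn}[equation]{Definition}
\newtheorem{construction}[equation]{Construction}
\newtheorem{ex}[equation]{Example}
\newtheorem{rem}[equation]{Remark}

\title{Holography for string excitations in (3+1)D topological order}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The DHR bimodules of a boundary algebra recover the anyons of a (2+1)D string-net model.
In (3+1)D they detect only the particles, and Jones, Naaijkens, and Penneys asked for an extension which directly produces the braided fusion 2-category of all excitations.

We construct such an extension.
To every net of algebras on $\bbZ^2$ given by local generators and relations, we associate a braided monoidal 2-category $\DHR_2$ whose objects are transportable point defects of the net.
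It is invariant under bounded spread isomorphism, and under Haag duality the endomorphisms of its unit are the DHR bimodules.
For the boundary algebra of the Walker-Wang model of any unitary braided fusion category $\cB$, we prove that $\DHR_2$ is braided equivalent to the Drinfeld center $Z(\Mod(\cB))$.

The proof classifies all point defects of these boundary algebras, with no finiteness assumption, and derives on the lattice the principle that the bulk is the center of the boundary.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Topological holography proposes that the topological order of a spin system can be read off from the operators living on a cut through the system \cite{CW23}.
For systems with \emph{local topological order} (LTO), a cut determines a net of \emph{boundary algebras} \cite{JNPW25}.
For (2+1)D Levin-Wen models, the \emph{DHR bimodules} \cite{Jon24} of this net form the braided category of bulk anyons, and there is now a structure theory for the DHR bimodules of more general 1D nets \cite{HJJY25}.

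In (3+1)D there are strings as well as particles, and together they are expected to form a braided fusion 2-category \cite{LKW18,KTZ20,JF22}.
For the Walker-Wang model \cite{WW12} of a unitary braided fusion category (UBFC) $\cB$, the expected answer is the Drinfeld center $Z(\Mod(\cB))$.
Jones, Naaijkens, and Penneys \cite{JNP25} identified the boundary algebra of this model with a 2D \emph{braided categorical net} $\fB$, and showed that its DHR bimodules form the M\"uger center $Z_2(\cB)$.
This accounts for the particles only.
One can recover $\cB$ by truncating the net and then form the center by hand, but a bounded spread isomorphism need not respect the truncation.
They therefore posed the problem of extending DHR bimodules so that the whole 2-category comes directly from the net \cite[\S1]{JNP25}.

In this article, we solve this problem.
The starting point is that a string which ends on the cut changes the boundary algebra near its endpoint.
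For example, in the net of operators invariant under a finite group, a flux changes the relation which says that a charge carried around a plaquette returns unchanged.
We accordingly define a \emph{defect} to be an arbitrary modification of the generators and relations of the net in a bounded region.
The 1-morphisms between defects are localized bimodules, and the 2-morphisms are intertwiners.
Defects are fused by placing them side by side, and they are braided by moving them around each other.

The construction applies to \emph{locally presented} nets, i.e., those given by generators and relations of bounded range (Definition~\ref{def:presentation}).
It uses no state, no boundary condition, and no categorical input.

\begin{thmalpha}\label{thm:A}
The dualizable transportable defects of a locally presented net $\fA$ on $\bbZ^2$ form a braided monoidal 2-category $\DHR_2(\fA)$.
A bounded spread isomorphism of such nets induces a braided equivalence.
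If $\fA$ satisfies weak algebraic Haag duality, then the endomorphism category of the unit of $\DHR_2(\fA)$ is the category of DHR bimodules over the local operators of $\fA$.
\end{thmalpha}

Our main result is that this invariant recovers the entire bulk topological order of every Walker-Wang model, including the fusion and braiding of its strings.

\begin{thmalpha}\label{thm:B}
Let $\cB$ be a UBFC, or more generally a ribbon fusion category.
The Walker-Wang boundary algebra $\fB$ is locally presented, and there is an equivalence of braided monoidal 2-categories
\[
\DHR_2(\fB)\simeq Z(\Mod(\cB)).
\]
Every defect of $\fB$ is transportable, and the dualizable ones are exactly those whose algebras on large rectangles are finite dimensional and semisimple.
\end{thmalpha}

The center of any fusion 2-category has the form $Z(\Mod(\cB))$ for some braided fusion category $\cB$ \cite{Dec22}.
So apart from the ribbon assumption, Theorem~\ref{thm:B} covers all such centers.
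It also shows that $\DHR_2$ is strictly finer than $\DHR$ (Remark~\ref{rem:finer}).

We identify the braided structure by means of a bulk-boundary relation.
Truncating $\fB$ to a half-plane gives the bulk-boundary algebra of \cite{JNP25} for $\cB$ enriched over itself.
Its defects along the edge form a monoidal 2-category $\DHR_2^\partial(\fB)$.

\begin{thmalpha}\label{thm:C}
There is a monoidal equivalence $\DHR_2^\partial(\fB)\simeq\Mod(\cB)$.
Moving a defect from the interior to the edge defines a braided equivalence $\DHR_2(\fB)\simeq Z(\DHR_2^\partial(\fB))$.
\end{thmalpha}

Several ingredients have precedents.
Our 1-morphisms are the localized amplimorphisms of Nill and Szlach\'anyi \cite{NS97}, whose bimodules are those of \cite{Jon24}.
Defects of conformal nets were studied in \cite{BDH19}.
Prefactorization algebras were used to construct braidings on superselection sectors in \cite{BCNS25}, and versions with a minimal length scale appear in \cite{CC24}.
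In the continuum, point defects for $\cB$ were identified with braided module categories by Ben-Zvi, Brochier, and Jordan \cite{BBJ18}, and these were identified with $Z(\Mod(\cB))$ by Davydov and Nikshych \cite{DN21}.
We use both results.
The superselection sectors of $\fB$ in its canonical state were computed in \cite{JNP25,FLPS26}; they form a 1-category and depend on the state.
What is new here is the definition of the 2-category for an abstract net, its invariance, and its computation from generators and relations on the lattice.

We note two limitations.
We work with algebras of local operators and do not keep track of dagger structures.
We also do not claim that $\DHR_2$ is a fusion 2-category for the boundary algebra of an arbitrary LTO.
The construction is general, but finiteness is proven only for Walker-Wang models.

After the background in \S\ref{sec:background}, we prove Theorem~\ref{thm:A} in \S\ref{sec:general}.
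The defects of braided categorical nets are classified in \S\ref{sec:classification}, and Theorems~\ref{thm:B} and~\ref{thm:C} are proven in \S\ref{sec:WW}.
Appendix~\ref{app} contains two lemmas on fusion spin chains.

\section{Background}\label{sec:background}

\subsection{Nets of algebras and local presentations}

All algebras are unital and defined over $\bbC$.
Let $\cL=\bbZ^2$ with the $\ell^\infty$ metric.
A subset of $\bbR^2$ used as a region stands for the sites it contains.
We write $O^{+s}$ for the set of sites within distance $s$ of a site of $O$, and $O^{-s}:=\{v:\{v\}^{+s}\subset O\}$.

A \emph{net} $\fA$ assigns to each rectangle $R$ a subalgebra $\fA(R)$ of an algebra $\fA_\loc=\bigcup_R\fA(R)$.
The assignment preserves inclusions, and the algebras of disjoint rectangles commute.
An isomorphism $\alpha:\fA_\loc\to\fA'_\loc$ has \emph{bounded spread} if for some $s$ and all $R$ we have $\alpha(\fA(R))\subset\fA'(R^{+s})$, and likewise for $\alpha^{-1}$.
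The net satisfies \emph{weak algebraic Haag duality} if for some $s$ and all large $R$, every element commuting with the algebras of all rectangles disjoint from $R$ lies in $\fA(R^{+s})$.

\begin{defn}\label{def:presentation}
A \emph{presentation} $P$ consists of a set of generators and a set of relations, each with a finite nonempty \emph{support} in $\cL$.
A relation is a noncommutative polynomial in generators whose supports lie in its own.
For a region $O$, the algebra $P[O]$ is generated by the generators supported in $O$, subject to the relations supported in $O$ and to the rule that generators with disjoint supports commute.

We say $P$ has \emph{range} $\ell$ if all supports have diameter at most $\ell$.
A net $\fA$ is \emph{locally presented} if there are a presentation $P$ of finite range and isomorphisms $P[R]\cong\fA(R)$, compatible with inclusions, for all rectangles $R$ with sufficiently long sides.
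\end{defn}

The maps $P[O]\to P[O']$ for $O\subset O'$ need not be injective, and we omit them from the notation.

\subsection{Prefactorization algebras and centers}\label{sec:PFA}

Let $\Cat_2$ be the $\infty$-category of (weak) 2-categories, with its cartesian product.
It is compactly generated.
Hence the standard facts about sheaves of spaces on manifolds hold for sheaves valued in $\Cat_2$.
Sheafification preserves finite limits, equivalences are detected on stalks, and sections do not change under pullback along $Y\times[0,1]\to Y$ \cite[\S A.2]{Lur17}.

A monoidal 2-category is an algebra in $\Cat_2$.
A braided monoidal 2-category is an algebra in monoidal 2-categories, or equivalently an $E_2$-algebra \cite[Thm.~5.1.2.2]{Lur17}; see \cite{Gur11} for the relation to the classical definition.
We write $\Omega\fC$ for the endomorphism category of the unit of $\fC$.

A \emph{prefactorization algebra} on $\bbR^2$ assigns a 2-category $F(U)$ to each bounded open rectangle $U$.
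It has coherently unital, associative, and symmetric functors $\prod_iF(U_i)\to F(V)$ for disjoint $U_i\subset V$.
It is \emph{locally constant} if $F(U)\to F(V)$ is always an equivalence.
On the half-plane $\bbR\times[0,\infty)$ we use relatively open rectangles.
There local constancy is required only when both rectangles meet the edge or neither does.

In any symmetric monoidal $\infty$-category, a locally constant prefactorization algebra on the intervals of $\bbR$ is the same as an algebra.
On $[0,\infty)$ it is the same as an algebra together with a pointed module \cite[Thm.~5.4.5.9]{Lur17}, \cite{AFT17}, \cite[\S\S2--3]{CC24}.
We apply this first horizontally and then vertically.
On the plane, we get a braided monoidal 2-category $\fD$.
On the half-plane, we also get a monoidal 2-category $\fC$ and a monoidal action $a:\fD\times\fC\to\fC$.
The Drinfeld center \cite{BN96} is universal for such actions \cite[\S5.3.1]{Lur17}, so we obtain a braided functor
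\begin{equation}\label{eq:Phi}
\Phi:\fD\to Z(\fC).
\end{equation}
It sends $D$ to $\overline D:=a(D,1)$ with the half-braiding $c\otimes\overline D\simeq a(D,c)\simeq\overline D\otimes c$.

\subsection{Skein categories and braided module categories}\label{sec:skein}

Call an object of a finite semisimple category \emph{full} if it contains every simple object.
For a multifusion category $\cC$, let $\Mod(\cC)$ be the 2-category of finite semisimple right module categories.
It is the Karoubi completion of the one-object 2-category $B\cC$, and monoidally so when $\cC$ is braided \cite{DR18,GJF19}.

Fix a ribbon fusion category $\cB$.
The skein category $\Sk(\Sigma)$ of an oriented surface has $\cB$-labeled configurations of points as objects, and ribbon graphs in $\Sigma\times[0,1]$ modulo local relations as morphisms.
We complete it under sums and summands.
We use the following facts.
\begin{enumerate}[label=(S\arabic*)]
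\item\label{S:excision}
Embeddings of surfaces induce functors, and $\Sk(\text{disk})\simeq\cB$.
Stacking makes $\Sk(N\times(0,1))$ monoidal for a 1-manifold $N$.
Gluing two surfaces along $N$ corresponds to the balanced tensor product over this category \cite{Coo23}.
\item\label{S:annulus}
The \emph{annular category} $\cC_\circ:=\Sk(\text{annulus})$ is multifusion under radial stacking; see \cite{KT22}.
It is generated by $\cB$ and the loops which carry a point once around the annulus.
\item\label{S:full}
On a connected surface, all the points of a configuration can be fused into one.
So a nonempty configuration of points labeled by a full object of $\cB$ is full.
\end{enumerate}

A \emph{braided module category} is a $\cB$-module category with natural automorphisms $\sigma_{m,b}$ of $m\lhd b$ satisfying two cabling identities.
Suppose $M\in\Mod(\cB)$ has a half-braiding.
For $m\in\Hom(1,M)$ and $b\in\cB=\Omega\Mod(\cB)$, we get an automorphism
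\begin{equation}\label{eq:sigma}
\sigma_{m,b}:\ m\circ b\cong(b\otimes\id_M)\circ m\cong(\id_M\otimes b)\circ m\cong m\circ b.
\end{equation}
The outer maps are interchangers, and the middle map is the half-braiding.
This construction gives the first of the equivalences of 2-categories
\begin{equation}\label{eq:DN}
Z(\Mod(\cB))\simeq\Mod_{\rm br}(\cB)\simeq\Mod(\cC_\circ).
\end{equation}
The first is \cite[Thm.~4.11]{DN21}.
The second is due to \cite{BBJ18}, and under it $\sigma$ is the action of the loop.
In particular, $\cC_\circ$ is the free braided module category on one object.

\section{The DHR 2-category of a net}\label{sec:general}

\subsection{Defects}\label{sec:defects}

Fix a presentation $P$ of range $\ell$.

\begin{defn}
A \emph{defect} is a presentation $D$ obtained from $P$ by deleting some generators and relations and adding new ones, such that the union $\supp(D)$ of the supports of everything deleted or added is finite.
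If two defects have disjoint supports, we write $D_1\sqcup D_2$ for the result of performing both modifications.
The \emph{trivial defect} is $1:=P$.
\end{defn}

We regard the support of a generator as part of its name, so $\sqcup$ is strictly associative and commutative.
Note that $D[O]=P[O]$ whenever $O$ misses $\supp(D)$.

\begin{ex}\label{ex:hole}
The \emph{hole} $D_\circ$ at a site $v_0$ is obtained by deleting every generator and relation whose support contains $v_0$.
It satisfies $D_\circ[O]=P[O\setminus\{v_0\}]$.
\end{ex}

Fix a \emph{margin} $w\geq\ell$, and put $U^{(i)}:=U^{-iw}$.
A generator or relation of $P$ which is not supported in $U^{(i)}$ misses $U^{(i+1)}$.

\begin{construction}
For a possibly empty rectangle $U$, we define a strict 2-category $F(U)$.
Its objects are the defects supported in $U^{(3)}$.

A 1-morphism $D'\to D$ consists of a positive integer $n(v)$ for each site $v\in U$ and a not necessarily unital homomorphism
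\[
\pi:D'[U]\to M_n\otimes D[U],\qquad M_n:=\textstyle\bigotimes_{v}M_{n(v)}(\bbC).
\]
Writing $p:=\pi(1)$, we require that
\begin{enumerate}[label=(\alph*)]
\item\label{a} $\pi(x)=px=xp$ for each generator $x$ of $D'[U]$ not supported in $U^{(2)}$, and
\item\label{b} $\pi$ maps $D'[U^{(1)}]$ into the image of $M_n\otimes D[U^{(1)}]$.
\end{enumerate}
We call $\pi$ a \emph{localized amplimorphism}.
The composite $\pi\circ\pi'$ is $(\id\otimes\pi)\pi'$, where matrix algebras are identified by the Kronecker product at each site.

A 2-morphism $\pi\Rightarrow\rho$ is a rectangular matrix $T$ with entries in the image of $D[U^{(1)}]$ in $D[U]$, such that $T=\rho(1)T\pi(1)$ and $T\pi(x)=\rho(x)T$ for all $x$.
Vertical composition is matrix multiplication.
Horizontal composition is $T*T':=(\id\otimes\rho)(T')\,(1\otimes T)$.
\end{construction}

\begin{lem}\label{lem:gluing}
The 2-categories $F(U)$ form a strict prefactorization algebra.
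\end{lem}

\begin{proof}
Let $U_i\subset V$ be disjoint, and let $\pi_i:D_i'\to D_i$ be 1-morphisms in $F(U_i)$.
Put $D:=\bigsqcup D_i$ and $D':=\bigsqcup D_i'$.
The algebras $D_i[U_i]=D[U_i]$ have commuting images in $D[V]$.
Take the union of the functions $n_i$, extended by $1$, and put $p:=\prod p_i$.
Define $\pi=\bigsqcup\pi_i$ on generators by
\[
\pi(x):=\begin{cases}\pi_i(x)p&\text{if $x$ is supported in $U_i$,}\\ xp&\text{if $x$ is supported in no $U_i$.}\end{cases}
\]
Relations and commutators supported in one $U_i$ are respected because $\pi_i$ is a homomorphism.
Commutators between different $U_i$ are clearly respected.

Any other relation misses every $U_i^{(1)}$.
By \ref{a} and \ref{b}, each generator $x$ occurring in it commutes with $p$ and maps to $xp$, so the relation is respected.
Now suppose $x$ is supported in no $U_i$, and the support of $y$ is disjoint from that of $x$.
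Then $x$ misses every $U_i^{(1)}$, while $\pi(y)$ either equals $yp$ or lies in $(M_n\otimes D[U_i^{(1)}])p$.
So $\pi(x)$ and $\pi(y)$ commute.
Thus $\pi$ is well defined, and it inherits \ref{a} and \ref{b}.

On 2-morphisms, put $\bigsqcup T_i:=\prod T_i$.
These formulas commute with composition and are strictly associative and symmetric.
\end{proof}

The same formula extends a 1-morphism of $F(U)$ to $D'[\cL]$.
This defines a functor $F(U)\to\Def$, compatible with inclusions of rectangles, to the following 2-category.
The objects of $\Def$ are all defects.
Its 1-morphisms are the homomorphisms $\pi:D'[\cL]\to M_n\otimes D[\cL]$ which satisfy $\pi(x)=px=xp$ for all generators outside some bounded set.
Its 2-morphisms are all intertwiners.
Equivalently, the 2-morphisms are the maps between the $D'[\cL]$--$D[\cL]$ bimodules
\[
Y_\pi:=p\,(\bbC^n\otimes D[\cL]),\qquad\text{which satisfy}\qquad Y_{\pi\circ\pi'}\cong Y_{\pi'}\otimes_{D'[\cL]}Y_\pi.
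\]

\subsection{Transportable defects}

A DHR bimodule is one which can be localized in every sufficiently large rectangle.
For defects, the equivalences between different localizations are additional data, and they must be chosen coherently.
We organize these data as a section of a sheaf on the space of rectangles.

\begin{construction}\label{con:infty}
Let $G$ be the group of maps $(x_1,x_2)\mapsto(\lambda_1x_1+t_1,\lambda_2x_2+t_2)$ with $\lambda_i>0$.
Let $G_r\subset G$ be the convex open set where $\lambda_1,\lambda_2>r$.
For an open rectangle $U$ and a nonempty open set $O\subset G$, let $U_O$ be the interior of $\bigcap_{g\in O}gU$.
Then $O\mapsto F(U_O)$ is a presheaf on $G$, and we let $\cF_U$ be its sheafification.
Since $F$ depends only on the sites in a rectangle, the stalk of $\cF_U$ at $g$ is $F(gU)$.
Define
\[
F^\infty(U):=\varinjlim_{r\to\infty}\cF_U(G_r).
\]
If the $U_i\subset V$ are disjoint, then so are the $(U_i)_O\subset V_O$.
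Sheafification, sections, and filtered colimits all preserve finite products, so $F^\infty$ is a prefactorization algebra.
\end{construction}

Thus an object of $F^\infty(U)$ is a choice of defect in every sufficiently large rectangle, together with coherent equivalences between the defects in nearby rectangles.

\begin{prop}\label{prop:lc}
\begin{enumerate}
\item The prefactorization algebra $F^\infty$ is locally constant.
\item Suppose $F(U)\to F(V)$ is an equivalence for all sufficiently large $U\subset V$.
Then evaluation at $g\in G_r$ gives $F^\infty(U)\simeq F(gU)$ for all large $r$, compatibly with the structure maps.
\end{enumerate}
\end{prop}

\begin{proof}
(1) Given $U\subset V$, choose $h\in G$ with $hV=U$.
The pullback of $\cF_V$ along $g\mapsto gh$ is $\cF_U$, and the sets $G_rh$ are interleaved with the sets $G_r$.
So this pullback is an equivalence $h^*:F^\infty(V)\to F^\infty(U)$.
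It suffices to show that its composite with the structure map $F^\infty(U)\to F^\infty(V)$ is homotopic to the identity.

Put $h_\tau:=(1-\tau)\id+\tau h$, so that $h_\tau V\subset V$ by convexity.
Define $\eta:G\times[0,1]\to G$ by $\eta(g,\tau)=gh_\tau$.
The inclusions $gh_\tau V\subset gV$ give a map of sheaves $\eta^*\cF_V\to\mathrm{pr}^*\cF_V$, where $\mathrm{pr}$ is the projection to $G$.
For $r'$ large compared to $r$, we get
\[
\cF_V(G_r)\to(\eta^*\cF_V)(G_{r'}\times[0,1])\to(\mathrm{pr}^*\cF_V)(G_{r'}\times[0,1])\simeq\cF_V(G_{r'}).
\]
Restricting to $\tau=0$ identifies this map with restriction of sections.
Restricting to $\tau=1$ identifies it with the composite above.
Now pass to the colimit.

(2) Let $r$ be large and let $O$ be a small neighborhood of $g\in G_r$, so that $U_O$ is large.
The map from the constant sheaf with value $F(U_O)$ to $\cF_U|_O$ is an equivalence on stalks.
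So $\cF_U$ is locally constant on the contractible manifold $G_r$, and its sections agree with any stalk.
\end{proof}

\begin{defn}
Let $\fA$ be locally presented by $P$.
The \emph{transportable defects} of $\fA$ are the objects of the braided monoidal 2-category $\widehat\DHR_2(\fA)$ associated to $F^\infty$.
The \emph{DHR 2-category} $\DHR_2(\fA)$ is the full sub-2-category of objects with left and right duals.
\end{defn}

Dualizable objects are closed under tensor product, so $\DHR_2(\fA)$ is again braided monoidal.

\subsection{Bounded spread isomorphisms}

\begin{thm}\label{thm:invariance}
A bounded spread isomorphism $\alpha:\fA\to\fA'$ of locally presented nets induces a braided equivalence $\widehat\DHR_2(\fA)\simeq\widehat\DHR_2(\fA')$, for any choices of presentations and margins.
\end{thm}

\begin{proof}
Let $P,P'$ be the presentations and $F,F'$ the prefactorization algebras.

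\emph{Step 1: shrinking.}
For $t\geq0$, put $F_t(U):=F(U^{-t})$.
If $V$ contains the closure of $U$, then $U_O\subset(V_O)^{-t}$ for all $O\subset G_r$ once $r$ is large.
We get maps
\[
F_t^\infty(U)\to F^\infty(U)\to F_t^\infty(V)\to F^\infty(V).
\]
The proof of Proposition~\ref{prop:lc}(1) applies to $F_t$, so both twofold composites are equivalences.
Hence $F_t^\infty\to F^\infty$ is an equivalence.

\emph{Step 2: defects.}
For each generator $x$ of $P$, choose a polynomial $\alpha(x)$ in nearby generators of $P'$ which represents its image.
Similarly choose $\alpha^{-1}(x')$ for each generator $x'$ of $P'$.
The algebras of large rectangles embed in the nets, so identities of bounded range can be checked in rectangles of bounded size.
Hence for some $s$ exceeding both ranges, these polynomials define homomorphisms
\[
\alpha:P[O]\to P'[O^{+s}],\qquad\alpha^{-1}:P'[O]\to P[O^{+s}],
\]
whose composites are the maps induced by $O\subset O^{+2s}$.

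Let $D$ be a defect of $P$ with support $K$, and put $c:=10s$.
We define a defect $\alpha_*D$ of $P'$ as follows.
\begin{itemize}
\item Delete the generators and relations of $P'$ which meet $K^{+c}$.
\item Add a copy of each generator and relation of $D$ supported in $K^{+3c}$, enlarging its support $S$ to $S^{+s}$.
Add as relations the commutators of copied generators whose original supports were disjoint.
\item Add $x=\alpha(x)$ for each copied generator $x$ whose $s$-neighborhood misses $K^{+c}$.
Add $x'=\alpha^{-1}(x')$ for each surviving generator $x'$ whose $s$-neighborhood lies in $K^{+3c}$.
\end{itemize}
Let $\beta_D$ send a generator $x$ of $D$ to its copy if it has one, and to $\alpha(x)$ otherwise.
Let $\gamma_D$ send a copy to the original, and $x'$ to $\alpha^{-1}(x')$.
We claim that these define homomorphisms
\[
\beta_D:D[O]\to(\alpha_*D)[O^{+c}],\qquad\gamma_D:(\alpha_*D)[O]\to D[O^{+c}].
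\]
A relation of $D$ is either copied, or it lies in the region where $\beta_D$ agrees with $\alpha$.
The same holds for a commutator, unless the two generators are so far apart that their images have disjoint supports.
For $\gamma_D$, the added relations hold by construction, and the surviving relations and commutators of $P'$ are respected by $\alpha^{-1}$.
The enlarged supports ensure that commutators between copies and generators of $P'$ are respected as well.
The relations in the last item show that $\beta_D\gamma_D$ and $\gamma_D\beta_D$ are induced by $O\subset O^{+2c}$.

\emph{Step 3: morphisms.}
Let $t$ be large compared to $c$ and the margins, and put $W:=U^{-t}$.
Given $\pi:D'\to D$ in $F(W)$, define $\alpha_*\pi$ on the generators $y$ of $(\alpha_*D')[U]$ by
\[
(\alpha_*\pi)(y):=\begin{cases}\beta_D\,\pi\,\gamma_{D'}(y)&\text{if $y$ is supported in $W^{+t/2}$,}\\ y\,\beta_D(p)&\text{if $y$ misses $W^{+t/4}$.}\end{cases}
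\]
The two formulas agree when both apply, and each relation lies in one of the two regions.
Two generators which do not lie in a common region have images which commute for reasons of support.
So $\alpha_*\pi$ is a 1-morphism of $F'(U)$.
On 2-morphisms, apply $\beta_D$.
These formulas respect composition.
They also respect gluing, since the regions $U_i^{-t}$ are far apart and the construction of $\alpha_*D$ is local.
So $\alpha_*:F_t\to F'$ is a map of prefactorization algebras.

The homomorphism $\gamma_D\gamma_{\alpha_*D}$ fixes all generators far from $K$.
It therefore defines an invertible 1-morphism $(\alpha^{-1})_*\alpha_*D\to D$ with $n=1$, which is strictly natural in $D$ and $U$.
So $(\alpha^{-1})_*\alpha_*$ is isomorphic to the map $F_{2t}\to F$, and similarly in the other order.
By Step~1, $\alpha_*$ induces an equivalence $F^\infty\simeq F'^\infty$.
\end{proof}

Taking $\alpha=\id$ shows that $\DHR_2(\fA)$ does not depend on the presentation or the margin.

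\subsection{DHR bimodules}

Call a bimodule over $\fA_\loc$ \emph{localizable in $R$} if it is isomorphic to $Y_\pi$ for some $\pi$ which satisfies $\pi(x)=px=xp$ on the algebras of all rectangles disjoint from $R$.
It is a \emph{DHR bimodule} if it is localizable in every sufficiently large rectangle.
This is the definition of \cite{Jon24} with the inner products forgotten.
For a $\rm C^*$-net whose quasi-local algebra satisfies weak Haag duality, passing to local vectors embeds the category of \cite{Jon24} fully faithfully into this one.

\begin{prop}\label{prop:omega}
If $\fA$ is locally presented and satisfies weak algebraic Haag duality, then $\Omega\DHR_2(\fA)$ is the category of DHR bimodules.
\end{prop}

\begin{proof}
By Theorem~\ref{thm:invariance} we may take $w$ as large as we like.
Let $U$ be large, and consider the functor $\pi\mapsto Y_\pi$ from $\End_{F(U)}(1)$ to bimodules.
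It is faithful since $P[U]=\fA(U)$ embeds in $\fA_\loc$.
By \ref{a}, an intertwiner commutes with all generators not supported in $U^{(2)}$.
By Haag duality its entries lie in $\fA(U^{(1)})$, so the functor is full.

Every $Y_\pi$ is localizable in $U$.
Conversely, suppose $\pi$ is localized in $U^{(3)}$.
Then \ref{a} holds.
Moreover, $\pi(\fA(U^{(2)}))$ commutes with the algebras of rectangles disjoint from $U^{(2)}$, so Haag duality gives \ref{b}.

Endomorphism categories commute with all the operations in Construction~\ref{con:infty}.
On $G_r$, the sheaf of endomorphisms of $1$ is thus a full subsheaf of the constant sheaf of all bimodules.
Since $G_r$ is contractible, its sections are the bimodules which lie in the essential image of every stalk.
Letting $r\to\infty$ gives exactly the DHR bimodules.
\end{proof}

For amplimorphisms in disjoint rectangles, the commutativity isomorphism of $\Omega\DHR_2(\fA)$ is the equality $\pi\circ\pi'=\pi\sqcup\pi'=\pi'\circ\pi$.
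This is the braiding of \cite{Jon24}.
The proof of Theorem~\ref{thm:A} is now complete.

\section{Defects of braided categorical nets}\label{sec:classification}

Fix a ribbon fusion category $\cB$ and a full object $X\in\cB$.
The \emph{braided categorical net} of \cite{JNP25} is $\fB(R)=\End_\cB(X^{\otimes R})$.
When $\cB$ is a UBFC and $X$ is the sum of its simple objects, this is the boundary algebra of the Walker-Wang model \cite[\S5]{JNP25}.

\subsection{A local presentation}

For a finite set $O\subset\cL$, let $\Gamma_O$ be the cell complex whose vertices are the sites of $O$.
Its edges are the pairs of nearest neighbors in $O$, and its squares are the $2\times2$ blocks in $O$.
For a subcomplex $\Gamma$, consider the skein category of a thin neighborhood of $\Gamma$, and the object with label $X$ at each vertex.
Let $S(\Gamma)$ be the endomorphism algebra of this object.
For a rectangle $R$ we have $S(\Gamma_R)=\fB(R)$.

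\begin{construction}
A \emph{window} is a vertex, an edge, a pair of edges sharing a vertex, or a square.
The generators of $P$ consist of a basis of $S(W)$ for each window $W$, supported on the vertices of $W$.
The relations record the unit and multiplication of $S(W)$, and the maps $S(W')\to S(W)$ for windows $W'\subset W$.
This presentation has range $2$.
\end{construction}

\begin{prop}\label{prop:presentation}
For every finite $O$, the natural map $P[O]\to S(\Gamma_O)$ is an isomorphism.
In particular, $\fB$ is locally presented.
\end{prop}

\begin{proof}
Suppose a graph $\Gamma$ contains the endpoints $u,v$ of a new edge $e$.
The surface of $\Gamma\cup e$ is obtained from that of $\Gamma$ by attaching a band.
Apply \ref{S:excision} and Lemma~\ref{lem:factor} to the category $\cB\boxtimes\cB$ and its full object $X\boxtimes X$.
This gives
\begin{equation}\label{eq:edge}
S(\Gamma\cup e)\cong S(\Gamma)\otimes_{S(u)\otimes S(v)}S(e).
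\end{equation}
It follows that $S(e\cup f)=S(e)S(f)=S(f)S(e)$ for adjacent edges $e,f$.
It also follows that the algebra of a square is generated by any three of its edges.
These identities take place in windows, so they hold in $P[O]$.
Disjoint edges commute, so $S(e)S(f)=S(f)S(e)$ in $P[O]$ for all edges.

Now collapse $\Gamma_O$ to a graph $\Gamma$ by repeatedly removing a topmost square together with its top edge.
This preserves the surface up to isotopy, so $S(\Gamma)=S(\Gamma_O)$.
Reversing the collapse shows that $P[O]$ is generated by the vertices and the edges $e_1,\dots,e_k$ of $\Gamma$.
Hence
\[
P[O]=\Big(\prod_vS(v)\Big)S(e_1)\cdots S(e_k).
\]
So $P[O]$ is a quotient of the iterated balanced tensor product of these algebras.
By \eqref{eq:edge}, that tensor product maps bijectively to $S(\Gamma)$ through $P[O]$.
\end{proof}

\subsection{The classification of defects}

We treat the plane and the half-plane $\cL_+:=\bbZ\times\{0,1,2,\dots\}$ together.
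On $\cL_+$ we keep the generators and relations of $P$ supported there, and we take all neighborhoods in $\cL_+$.
Then \S\ref{sec:defects} applies verbatim.
In the half-plane case of this subsection, $\cL$ stands for $\cL_+$ and all rectangles meet the edge.

A \emph{system of shells} is an exhausting sequence of nonempty rectangles $R_0,R_1,\dots$ with $R_{k-1}^{+2}\subset R_k$.
The shell $R_k\setminus R_{k-1}$ is an annulus in the plane and an arch in the half-plane.
Let $\cC$ be its skein category under outward stacking, so that
\[
\cC=\cC_\circ\ \text{ in the plane},\qquad\cC=\cB\ \text{ in the half-plane}.
\]
The sites of the $k$-th shell define an object $X_k\in\cC$, which is full by \ref{S:full}.
Write $X_{[i,j]}:=X_i\otimes\cdots\otimes X_j$.
By Proposition~\ref{prop:presentation},
\[
P[R_j\setminus R_{i-1}]=\End_\cC(X_{[i,j]})=:A_{[i,j]}.
\]
Thus the shells form a fusion spin chain.
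We use the notation $A_k$, $A_{>k}$, $A$, $H_k$, and $H$ of Appendix~\ref{app}.

\begin{prop}\label{prop:structure}
Let $D$ be any defect supported in $R_0$.
There are an algebra $Q\in\Ind\cC$ and an isomorphism $D[\cL]\cong H(Q)$ of algebras under $A$, which identifies $D[R_k]$ with $H_k(Q)$ for all $k\geq3$.
\end{prop}

\begin{proof}
Put $E_k:=D[R_k]$.
We first show that for $n\geq k\geq3$, multiplication
\begin{equation}\label{eq:MV}
N:=E_k\otimes_{A_k}A_{[k,n]}\longrightarrow E_n
\end{equation}
is bijective.
By Lemma~\ref{lem:factor}, $N=E_k\otimes_{A_{[j,k]}}A_{[j,n]}$ for each $1\leq j\leq k$.
In this description, $A_{[j,n]}$ acts on the right of the second factor.
The algebra $E_{j-1}$ commutes with $A_{[j,k]}$, so it acts on the right of the first factor.
These two actions commute, and the actions for different $j$ are compatible.

Taking $j=1$ and $j=k$, we get right actions of $A_{[1,n]}$ and $E_{k-1}$ which agree on $A_{[1,k-1]}$.
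Every generator and relation of $E_n$ is supported in $R_{k-1}$ or misses $R_0$, so it belongs to one of these two algebras.
Suppose two generators $x,y$ do not belong to a common one.
Then, say, $x$ meets $R_0$ and $y$ is not supported in $R_{k-1}$.
So $x\in E_{k-2}$ and $y\in A_{[k-1,n]}$, and their actions commute by the case $j=k-1$.
Thus $N$ is a right $E_n$-module, and \eqref{eq:MV} is a module map.
Its inverse is $z\mapsto(1\otimes1)z$.

Every element of $D[\cL]$ commutes with some $A_{>k}$.
By Lemma~\ref{lem:H}(2), the $A$-bimodule $D[\cL]$ is $H(Q)$ for some $Q$, and its unit and multiplication come from an algebra structure on $Q$.
By Lemma~\ref{lem:H}(1), $E_k$ maps into $H_k(Q)$.
By \eqref{eq:MV} and the same lemma, this map becomes bijective after applying $-\otimes_{A_k}A_{>k-1}$.
Since $A_k$ is a semisimple subalgebra of $A_{>k-1}$, this functor is exact and faithful.
So $E_k\cong H_k(Q)$.
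\end{proof}

Let $\Mod^\infty(\cC)$ be the 2-category of additive, idempotent complete right $\cC$-module categories which have a \emph{generator} $m$, meaning that every object is a summand of some $m\lhd c$.
Hom spaces may be infinite dimensional.
By the internal endomorphism construction \cite{Ost03}, these are the categories of compact projective left modules over algebras $Q\in\Ind\cC$, with $m=Q$.
Module functors correspond to the $Q$--$Q'$ bimodules which are compact projective over $Q$.

For $D$ and $Q$ as in Proposition~\ref{prop:structure}, let $\cM_D$ be the corresponding module category.
Then $H_k(Q)=\End(Q\lhd X_{[1,k]})$, and $Q\lhd X_{[1,k]}$ generates $\cM_D$ under sums and summands.
Writing $\Proj$ for finitely generated projective right modules, we obtain
\begin{equation}\label{eq:Proj}
\cM_D\simeq\Proj(D[R_k]),\qquad k\geq3.
\end{equation}

\begin{thm}\label{thm:classification}
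The assignment $D\mapsto\cM_D$ is an equivalence $\Def\simeq\Mod^\infty(\cC)$.
Under \eqref{eq:Proj} for large $k$, a 1-morphism $\pi$ acts by applying $\pi$ to idempotent matrices.
If $w\geq6$, then $F(U)\to\Def$ is an equivalence for all sufficiently large $U$.
\end{thm}

\begin{proof}
\emph{Step 1: morphisms.}
Let $D',D$ be supported in $R_0$, with algebras $Q',Q$, and let $\pi:D'\to D$ be a 1-morphism of $\Def$.
Every vector of $Y_\pi$ commutes with some $A_{>k}$.
By Lemma~\ref{lem:H}, $Y_\pi=H(L)$ for a $Q$--$Q'$ bimodule $L$, and 2-morphisms are the maps of such bimodules.
For large $k$, taking $A_{>k}$-central vectors gives
\[
\Hom_Q(Q\otimes X_{[1,k]},\,L\otimes X_{[1,k]})=H_k(L)=p\,(\bbC^n\otimes H_k(Q)).
\]
This is a finitely generated projective module over the endomorphisms of the compact projective generator $Q\otimes X_{[1,k]}$.
So $L\otimes X_{[1,k]}$ is compact projective over $Q$, and hence so is its summand $L$.
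The same formula shows that the functor $L\otimes_{Q'}-$ is given by applying $\pi$.

Conversely, suppose $L$ is compact projective over $Q$.
Write $L\otimes X_1$ as a retract of $(Q\otimes X_1)^{\oplus n}$.
Applying $L\otimes_{Q'}-$ and conjugating by this retraction gives a homomorphism $\pi$ with $Y_\pi\cong H(L)$ and
\begin{equation}\label{eq:normal}
\pi(H_k(Q'))\subset M_n\otimes H_k(Q)\ \text{ for }k\geq1,\qquad\pi(x)=px=xp\ \text{ for }x\in A_{>1}.
\end{equation}
Thus $D\mapsto\cM_D$ is fully faithful on the defects supported in $R_0$.
By discarding the first $j$ shells, the same holds for the defects supported in any $R_j$.

\emph{Step 2: objects.}
Given $\cM$ with a generator $m$, we define a defect $D_m$ supported in $R_2$.
Delete everything which meets $R_0$.
Add a basis of $B_1:=\End(m\lhd X_1)$ with support $R_1$, and a basis of $B_2:=\End(m\lhd X_{[1,2]})$ with support $R_2$.
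Add relations recording the algebra structures and the maps $B_1\to B_2\leftarrow A_{[1,2]}$.

There is an evident map $D_m[R_n]\to\End(m\lhd X_{[1,n]})$ for $n\geq2$.
By Lemma~\ref{lem:factor}, $B_2$ is generated by $B_1$ and $A_{[1,2]}$.
The algebra $B_1$ commutes with $A_{[2,n]}$, and $A_{[2,n]}A_{[1,2]}=A_{[1,2]}A_{[2,n]}$.
Hence $D_m[R_n]=B_2A_{[2,n]}$ is a quotient of $B_2\otimes_{A_2}A_{[2,n]}$.
By Lemma~\ref{lem:factor} again, $D_m[R_n]\cong\End(m\lhd X_{[1,n]})$.

So whichever $R_j$ with $j\geq2$ is used as the innermost rectangle, the module category of $D_m$ is $\cM$.
Together with Step~1, this shows that every defect is equivalent in $\Def$ to one supported in $R_2$, and that $\Def\simeq\Mod^\infty(\cC)$.

\emph{Step 3: locality.}
If $U$ is large, then $U^{(3)}$ contains the rectangle $R_2$ of some system of shells.
So $F(U)\to\Def$ is essentially surjective by Step~2.

Now choose a new system with $R_0=U^{(3)}$, $R_3=U^{(2)}$, $R_4=U^{(1)}$, and $R_5=U$.
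A generator which is not supported in $R_3$ lies in $A_{>1}$.
By Proposition~\ref{prop:structure}, a homomorphism satisfying \eqref{eq:normal} therefore comes from $F(U)$.
So the functor is essentially surjective on 1-morphisms.

Finally, an intertwiner in $\Def$ between 1-morphisms of $F(U)$ commutes with $A_{>3}$ by \ref{a}.
Its entries lie in $H_3(Q)=D[U^{(2)}]$ by Lemma~\ref{lem:H}(1).
Since $D[U]$ embeds in $D[\cL]$, the functor is bijective on 2-morphisms.
\end{proof}

From now on we fix $w\geq6$.
By Proposition~\ref{prop:lc}(2), the 2-category $\widehat\DHR_2(\fB)$ is equivalent to $\Def$.
That is, every defect of $\fB$ is transportable, in an essentially unique way.

\begin{ex}\label{ex:regular}
By Proposition~\ref{prop:presentation}, the module category of the trivial defect is the skein category of a disk.
That of the hole $D_\circ$ is the skein category of an annulus.
So the regular $\cC$-module corresponds to the hole in the plane, and to the trivial defect in the half-plane.

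In both cases the unit object is the empty configuration.
It corresponds under \eqref{eq:Proj} to the \emph{vacuum idempotent} $e_R$, which projects onto a fixed summand $1\subset X$ at every site of $R$ other than the hole.
Therefore, for every defect $D$ and large $R$, the functor $\pi\mapsto\pi(e_R)$ is an equivalence
\begin{equation}\label{eq:eval}
\begin{aligned}
\Hom(D_\circ,D)&\simeq\Proj(D[R])&&\text{in the plane,}\\
\Hom(1,D)&\simeq\Proj(D[R])&&\text{in the half-plane.}
\end{aligned}
\end{equation}
\end{ex}

\section{The DHR 2-category of the Walker-Wang model}\label{sec:WW}

\subsection{Boundary defects}

On the half-plane, $F$ is a prefactorization algebra which agrees with that of the plane on rectangles missing the edge.
By Theorem~\ref{thm:classification}, it inverts inclusions of large rectangles when both meet the edge or neither does.

We apply Construction~\ref{con:infty} with $G$ replaced by its subgroup of dilations $x\mapsto\lambda x$, which preserve the half-plane.
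The proof of Proposition~\ref{prop:lc}(2) shows that the result is locally constant, with value $F(\lambda U)$ on $U$ for large $\lambda$.
On the plane, restricting sections from $G$ to the dilations is an equivalence for the same reason.
So \S\ref{sec:PFA} gives a monoidal 2-category $\widehat\fC$ with an action of $\widehat\fD:=\widehat\DHR_2(\fB)$.
A computation involving finitely many rectangles can be done in $F$ after one large dilation.
We define $\DHR_2^\partial(\fB)$ to be the full sub-2-category of dualizable objects of $\widehat\fC$.

Call a defect $D$ \emph{finite} if $D[R]$ is finite dimensional and semisimple for large $R$.
By \eqref{eq:Proj}, this means that $\cM_D$ is finite semisimple.

\begin{lem}\label{lem:finite}
An object $D\in\widehat\fC$ is finite if and only if $\id_D$ is a retract of a composite $D\to1\to D$.
Every dualizable object of $\widehat\fC$ is finite.
\end{lem}

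\begin{proof}
A finite semisimple $\cB$-module category is the category of modules over a separable algebra \cite{DSPS20}.
Its identity functor is thus a retract of the forgetful functor followed by the free functor.

Conversely, suppose $f:\cM_D\to\cB$ and $g:\cB\to\cM_D$ are functors with natural transformations $\iota:\id\Rightarrow gf$ and $r:gf\Rightarrow\id$ satisfying $r\iota=1$.
Then $f$ is faithful, so the hom spaces of $\cM_D$ are finite dimensional.
Given a morphism $x$ of $\cM_D$, choose $y$ in $\cB$ with $f(x)\,y\,f(x)=f(x)$.
Then $y':=r\,g(y)\,\iota$ satisfies $xy'x=x$.
So $D[R]$ is finite dimensional and von Neumann regular, and hence semisimple.

Now suppose $D$ is dualizable, and represent $D$ and $D^\vee$ in disjoint large rectangles $V$ and $V'$ on the edge.
By \eqref{eq:eval}, there are 1-morphisms $m:1\to D$ and $m':1\to D^\vee$ such that $m(e_V)$ and $m'(e_{V'})$ are full idempotents, i.e., they generate the unit ideal.
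For large $R$,
\[
(m\sqcup m')(e_R)=m(e_V)\,m'(e_{V'})\,e_{R\setminus(V\cup V')}.
\]
The three factors come from commuting algebras, so the ideal generated by this element contains the last factor.
By \ref{S:full}, that factor is a full idempotent in the skein algebra of the connected region $R\setminus(V^{(3)}\cup V'^{(3)})$.
So $(m\sqcup m')(e_R)$ is full.

By \eqref{eq:eval}, after replacing $m$ by a multiple of itself, $\mathrm{coev}:1\to D\otimes D^\vee$ is a retract of $m\otimes m'$.
The zig-zag identity then exhibits $\id_D$ as a retract of $m\circ\mathrm{ev}\circ(m'\otimes\id_D)$.
\end{proof}

The retract condition is preserved by tensor products.
So the finite objects form a full monoidal sub-2-category $\fC\subset\widehat\fC$.

We will describe 1- and 2-morphisms by pictures.
Draw skeins in $\bbR\times(-1,\infty)$, so that there is an empty strip below the lowest row of sites.
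An operation on skeins which takes place inside a rectangle on the edge commutes with the action of the surrounding shells.
It thus defines a module functor, and Step~1 of Theorem~\ref{thm:classification} turns it into an amplimorphism localized near that rectangle.
Gluing such amplimorphisms corresponds to performing the operations simultaneously.

For $b\in\cB$ and a point $z$ of the empty strip, let $b_z$ be the operation which pushes all skeins up off $z$ and inserts a point labeled $b$ there.
Sliding this point along the strip gives an isomorphism $t:b_z\Rightarrow b_{z'}$.
Its matrix entries are supported along the edge between $z$ and $z'$.

\begin{prop}\label{prop:boundary}
There is a monoidal equivalence $\fC\simeq\Mod(\cB)$, and $\fC=\DHR_2^\partial(\fB)$.
\end{prop}

\begin{proof}
By \eqref{eq:eval}, $b\mapsto b_z$ is an equivalence $\cB\to\Omega\fC$.
Composition stacks the inserted points vertically, which is the tensor product of $\cB$.
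The braiding of $\Omega\fC$ slides two points apart, uses that the two insertions then commute, and slides them back.
This exchanges the points by a half-twist.
So the equivalence is braided for one of the two orientations of the plane, which we fix from now on.
(Compare \cite[Thm.~D]{JNP25}.)

By Theorem~\ref{thm:classification}, the underlying 2-category of $\fC$ is $\Mod(\cB)$, and the unit is the regular module.
So the monoidal inclusion $B\Omega\fC\to\fC$ exhibits $\fC$ as the Karoubi completion of $B\cB$.
This gives the monoidal equivalence.
Every object of $\Mod(\cB)$ is dualizable \cite{DR18}, and Lemma~\ref{lem:finite} gives the last claim.
\end{proof}

\subsection{The bulk is the center of the boundary}

Let $D$ be a defect far from the edge.
Its image $\overline D\in\widehat\fC$ is the same defect regarded in the half-plane, so $\overline D[R]=D[R]$ for a large rectangle $R\subset\cL_+$ meeting the edge.
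Such an $R$ belongs both to a system of annuli around $D$ and to a system of arches.
Hence $D$ is finite if and only if $\overline D$ is.

The functor $D\mapsto\overline D$ is monoidal.
So the finite defects form a full braided sub-2-category $\fD\subset\widehat\fD$, which contains all dualizable objects and acts on $\fC$.
We obtain the braided functor $\Phi:\fD\to Z(\fC)$ of \eqref{eq:Phi}.

\begin{thm}\label{thm:center}
The braided functor $\Phi:\fD\to Z(\fC)$ is an equivalence.
\end{thm}

\begin{proof}
It suffices to show that the underlying functor is an equivalence.
Composing it with \eqref{eq:DN} gives a functor
\[
\Psi:\fD\to\Mod_{\rm br}(\cB),\qquad\Psi(D)=(\Hom_\fC(1,\overline D),\sigma).
\]

\emph{Step 1: the module braiding.}
Choose intervals $I_-<I_0<I_+$ inside an interval $I$.
Choose intervals $J_0<J_1$ inside an interval $J$, where $J_0$ and $J$ contain $0$.
After a dilation, represent $D$ in $F(I_0\times J_1)$, and represent a 1-morphism $m:1\to\overline D$ in $F(I_0\times J)$.
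For $b\in\cB$, choose insertions $b_\pm\in F(I_\pm\times J_0)$, and let $t:b_-\Rightarrow b_+$ be the slide in $F(I\times J_0)$.

The action of $D$ on $\fC$ is gluing $D$ to $F(I\times J_0)$.
So the half-braiding of $\overline D$ with $b$ is $t\sqcup\id_D$.
The interchangers in \eqref{eq:sigma} are the equalities
\[
m\circ b_\pm=m\sqcup b_\pm=(b_\pm\sqcup\id_D)\circ m.
\]
Therefore
\begin{equation}\label{eq:monodromy}
\sigma_{m,b}=(\id_m*\,t)^{-1}\circ\big((t\sqcup\id_D)*\id_m\big).
\end{equation}

\emph{Step 2: the hole.}
Let $D=D_\circ$.
Choose an embedding $j$ of the half-plane into the complement of the hole, which pushes the edge up and around the hole and is the identity away from $I_0\times J$.
It defines a 1-morphism $j:1\to\overline{D_\circ}$ which preserves the empty configuration.

Evaluation on the empty configuration identifies $\Psi(D_\circ)$ with the annular category as a $\cB$-module category, and it sends $j$ to the unit.
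We evaluate \eqref{eq:monodromy} for $m=j$.
The 2-morphism $(t\sqcup\id_D)*\id_j$ slides $b$ along the edge, under the hole.
The 2-morphism $\id_j*\,t$ slides $b$ along the image of the edge under $j$, over the hole.
\[
\begin{tikzpicture}[scale=.8]
\draw[thick] (-4,-.3) -- (4,-.3);
\filldraw[fill=gray!30] (0,1.4) circle (.25);
\node at (1.5,1.4) {$\scriptstyle\text{hole}$};
\filldraw (-3,0) circle (.06) node[above] {$\scriptstyle b_-$};
\filldraw (3,0) circle (.06) node[above] {$\scriptstyle b_+$};
\draw[thick,blue,->] (-2.85,-.05) -- (2.85,-.05);
\node[blue] at (0,.25) {$\scriptstyle t$};
\draw[thick,red,->,rounded corners=8pt] (-2.85,.12) -- (-.7,.12) -- (-.7,2.1) -- (.7,2.1) -- (.7,.12) -- (2.85,.12);
\node[red] at (-1.25,1.4) {$\scriptstyle j(t)$};
\end{tikzpicture}
\]
So $\sigma_{j,b}$ is the loop which carries $b$ once around the hole.

We check the conventions.
When the hole is filled in, $j$ becomes isotopic to the identity, so the loop carries no additional twist.
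The same computation with $D=1$ and an insertion $b'_z$ in place of $j$ gives the double braiding of $\Omega\fC=\cB$ as the loop around $b'$.
So the loop has the direction used in \eqref{eq:DN}.

By \ref{S:annulus}, the braided module functor $\cC_\circ\to\Psi(D_\circ)$ sending the unit to $j$ is thus an equivalence.
In other words, $\Psi(D_\circ)$ is the free braided module category on $j$.

\emph{Step 3: conclusion.}
For any $D\in\fD$, consider the composite
\[
\Hom_\fD(D_\circ,D)\xrightarrow{\ \Psi\ }\Hom(\Psi(D_\circ),\Psi(D))\simeq\Hom_\fC(1,\overline D)\simeq\Proj(D[R]).
\]
The second map is evaluation at $j$, which is an equivalence by Step~2.
The third is the half-plane case of \eqref{eq:eval}.
The composite sends $\pi$ to $\pi(j(e_R))$.
Since $j$ preserves the empty configuration, this is the plane case of \eqref{eq:eval}, which is also an equivalence.
So the first map is an equivalence.

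By Theorem~\ref{thm:classification} and Example~\ref{ex:regular}, $\fD\simeq\Mod(\cC_\circ)$ is the Karoubi completion of its full sub-2-category on $D_\circ$.
By \eqref{eq:DN} and Step~2, $\Mod_{\rm br}(\cB)$ is the Karoubi completion of its full sub-2-category on $\Psi(D_\circ)$.
We have just shown that $\Psi$ identifies these two sub-2-categories.
Hence $\Psi$ is an equivalence.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:B} and~\ref{thm:C}]
The net $\fB$ is locally presented by Proposition~\ref{prop:presentation}, and its defects are transportable by Theorem~\ref{thm:classification}.
Proposition~\ref{prop:boundary} and Theorem~\ref{thm:center} give braided equivalences
\[
\fD\simeq Z(\DHR_2^\partial(\fB))\simeq Z(\Mod(\cB)).
\]
The last of these is a fusion 2-category \cite{JFR24,Dec22}, so every object of $\fD$ is dualizable.
Since $\fD$ contains all dualizable objects, $\fD=\DHR_2(\fB)$.
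\end{proof}

\begin{rem}\label{rem:finer}
Let $\cE=Z_2(\cB)$.
Since $\Omega Z(\Mod(\cB))\simeq\cE$, Theorem~\ref{thm:B} is consistent with the computation of DHR bimodules in \cite[Thm.~E]{JNP25}.
In particular, the nets of $\cB$ and $\cE$ have equivalent categories of DHR bimodules.
By Theorem~\ref{thm:B} and \cite{JFR24}, their DHR 2-categories are braided equivalent if and only if $\cB$ has a minimal nondegenerate extension.
An example of Drinfeld shows that such an extension need not exist \cite{GV17}.
So $\DHR_2$ distinguishes boundary algebras which DHR bimodules cannot.
\end{rem}

\appendix
\section{Bimodules over fusion spin chains}\label{app}

The following lemmas are algebraic forms of the subfactor techniques in \cite{Jon24} and \cite[App.~A]{JNP25}.
We include proofs because we need them without unitarity or finiteness assumptions.
Let $\cC$ be a multifusion category.

\begin{lem}\label{lem:factor}
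Let $\cM$ and $\cN$ be right and left $\cC$-module categories, and let $X\in\cC$ be full.
For $m,m'\in\cM$ and $n\in\cN$, composition in $\cM\boxtimes_\cC\cN$ is a bijection
\[
\Hom(m\lhd X,m'\lhd X)\otimes_{\End(X)}\End(X\rhd n)\to\Hom\big((m\lhd X)\boxtimes n,(m'\lhd X)\boxtimes n\big).
\]
The same holds with the two factors in the opposite order.
\end{lem}

\begin{proof}
In the ladder model of the balanced tensor product,
\[
\Hom(m\boxtimes n_1,m_1\boxtimes n)=\bigoplus_{c\text{ simple}}\Hom(m\lhd c,m_1)\otimes\Hom(n_1,c\rhd n).
\]
Since $X$ is full, the right side equals $\Hom(m\lhd X,m_1)\otimes_{\End(X)}\Hom(n_1,X\rhd n)$.
Now take $m_1=m'\lhd X$ and $n_1=X\rhd n$.
By rigidity the rung of the ladder may be slanted the other way, which gives the opposite order.
\end{proof}

Let $X_1,X_2,\dots$ be full objects of $\cC$.
Put $A_{[i,j]}:=\End(X_{[i,j]})$, $A_k:=A_{[k,k]}$, $A_{>k}:=\bigcup_jA_{[k+1,j]}$, and $A:=A_{>0}$.
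For $c\in\Ind\cC$, define
\[
H_k(c):=\Hom(X_{[1,k]},c\otimes X_{[1,k]}),\qquad H(c):=\varinjlim_kH_k(c).
\]
Then $H(c)$ is an $A$-bimodule under composition.

\begin{lem}\label{lem:H}
\begin{enumerate}
\item For $k\geq1$, we have $H(c)=H_k(c)\otimes_{A_k}A_{>k-1}$, and $H_k(c)$ is the space of $A_{>k}$-central vectors in $H(c)$.
\item The functor $H$ is fully faithful, with coherent isomorphisms $H(c)\otimes_AH(c')\cong H(c'\otimes c)$.
Its essential image consists of the bimodules in which every vector commutes with some $A_{>k}$.
\end{enumerate}
\end{lem}

\begin{proof}
Write $W:=X_{[1,k]}$ and $W':=X_{[k+1,n]}$ for $n>k$.
Both objects are full.

(1) The first claim is Lemma~\ref{lem:factor}.
Suppose $\xi\in H_n(c)$ commutes with $A_{>k}$.
Since $\xi$ commutes with $\End(W')$, it extends uniquely to maps $\xi_z:W\otimes z\to c\otimes W\otimes z$ natural in $z\in\cC$.
Likewise $\xi\otimes\id_{X_{n+1}}$ extends to a natural family $\xi'_z$.
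The families $\xi'_{z\otimes x}$ and $\xi_z\otimes\id_x$ are natural in $z$ and $x$.
They agree on the pair of full objects $(W',X_{n+1})$, so they always agree.
Taking $x=1$ gives $\xi'=\xi$, and then taking $z=1$ gives $\xi_x=\xi_1\otimes\id_x$.
So $\xi\in H_k(c)$.

(2) Since $W'$ is full, composition is a bijection
\begin{equation}\label{eq:compose}
\Hom(W',y)\otimes_{\End(W')}\Hom(x,W')\to\Hom(x,y)
\end{equation}
for all $x,y$, and the same holds for $W$.
After bending the $c'$ strand, this shows that $\xi\otimes\eta\mapsto(\id_{c'}\otimes\xi)\eta$ is a bijection $H_k(c)\otimes_{\End(W)}H_k(c')\to H_k(c'\otimes c)$ for $c,c'\in\cC$.
Passing to colimits gives the monoidal structure.

Let $\xi_0:=\id_W\otimes\,\mathrm{coev}\in H_k(W\otimes W^\vee)$.
After bending the $W$ strands, \eqref{eq:compose} also shows that $a\otimes b\mapsto a\xi_0b$ is a bijection
\[
A_{[1,n]}\otimes_{A_{[k+1,n]}}A_{[1,n]}\to H_n(W\otimes W^\vee).
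\]
So $H(W\otimes W^\vee)\cong A\otimes_{A_{>k}}A$.
Maps from this bimodule to a bimodule $Y$ are the $A_{>k}$-central vectors of $Y$.
By (1),
\[
\Hom\big(H(W\otimes W^\vee),H(c)\big)=H_k(c)=\Hom(W\otimes W^\vee,c).
\]
Since $W\otimes W^\vee$ is full and $H$ preserves direct sums, $H$ is fully faithful.

Finally, suppose every vector of $Y$ commutes with some $A_{>k}$.
Then $Y$ is a quotient of a direct sum of bimodules $A\otimes_{A_{>k}}A$, and so of some $H(c)$.
The kernel has the same property, so $Y$ is the cokernel of a map $H(c')\to H(c)$.
As $H$ is full and exact, $Y$ lies in its essential image.
\end{proof}

\end{document}
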